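\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\aux}{\mathfrak{a}}

\title{Exact Finite Size Formulae for the Boundary Spin\\ of the XYZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the XYZ chain with an odd number $N$ of sites and opposite boundary fields. Every level is then degenerate, and with free ends the boundary spin has a spontaneous magnetization already at finite $N$. We prove that in every doublet its three components obey an algebraic relation which involves neither the length nor the energy. For free ends we show that their ratios are products over Bethe roots, and we determine the common normalization. In the ordered ground doublet we then find the exact rate and amplitude with which the transverse components decay. The longitudinal component tends to the half-infinite value, and not to the value proposed by Fujii and Wadati.
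\end{abstract}

\section{Introduction}

The XYZ chain is the spin chain attached to the elliptic solution of the Yang--Baxter equation \cite{B}. It remains integrable when arbitrary fields act on its end spins \cite{Sk,IK}. For the half-infinite chain with a free end, Jimbo, Kedem, Konno, Miwa and Weston \cite{JKKMW} obtained the spontaneous boundary magnetization by the vertex operator method. Its modulus is
\begin{equation}\label{minf}
m_\infty=\frac{(q^2;q^2)_\infty^4(-p;p)_\infty^4}{(-q^2;q^2)_\infty^4(p;p)_\infty^4},
\qquad (z;t)_\infty=\prod_{n\ge0}(1-zt^n),
\end{equation}
where $p$ and $q$ parametrize the couplings. Hara \cite{H} later treated correlation functions in a boundary field.

Fujii and Wadati \cite{FW} studied the chain with two ends, using its symmetry under turning over. Their finite size formula states that the magnetization of this chain is $2m_\infty/(1+m_\infty^2)$. It is derived at $N=\infty$ from an assumed form of the vacuum, and it does not depend on the length.

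Much has since been learned about the finite chain. Under one constraint on the fields, part of the spectrum is given by ordinary Bethe equations \cite{FHSY,YZ,NT}, and there is an invariant subspace spanned by kink states \cite{ZKP}. A class of correlation functions is treated in \cite{NT2}, the surface energy in \cite{XCYW}, and the edge zero mode in \cite{F}. For the XXZ chain, the boundary magnetization in the thermodynamic limit is analysed in \cite{GDT}, and determinant formulae at finite size are given in \cite{BBR}. To our knowledge, the formulae (\ref{dep}), (\ref{fsf}), (\ref{prod}) and (\ref{mxy}) below do not appear in this literature.

In this paper we derive finite size formulae that are exact at finite length. We take $N=2M+1\ge3$ and
\begin{equation}\label{ham}
H=\sum_{i=1}^{N-1}\sum_{a=x,y,z}J_a\sigma_i^a\sigma_{i+1}^a+\bh\cdot\bs_1-\bh\cdot\bs_N ,
\end{equation}
with real $J_a$ and $\bh$. The turning symmetric Hamiltonian of \cite{FW} is the case $\bh\parallel z$. In Section~\ref{kink} we define the three boundary magnetizations $m_x,m_y,m_z$ of a doublet and construct the kink states. In Section~\ref{fs} we prove the first formula, which for free ends reads
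\[
\frac{J_y^2-J_z^2}{m_x^2}+\frac{J_z^2-J_x^2}{m_y^2}+\frac{J_x^2-J_y^2}{m_z^2}=0
\]
(see (\ref{dep}) for general fields). We then evaluate each $m_a$ in terms of Bethe roots (see (\ref{prod})). In Section~\ref{sp} we apply this to the ground doublet, first at every odd $N$ and then as $N\to\infty$ (see (\ref{mz}) and (\ref{mxy})).

Throughout, $(a,b,c)$ is a cyclic permutation of $(x,y,z)$, and the dot product is bilinear.

\section{Turning Symmetry and Kink States}\label{kink}

\subsection{Turning Symmetry}

For $v,v'\in\mathbb C^2$ let $[v,v']=\det(v,v')$. We express the turning symmetry by the bilinear form
\begin{equation}\label{form}
\Omega(v_1\otimes\cdots\otimes v_N,\;v'_1\otimes\cdots\otimes v'_N)=\prod_{i=1}^N[v_i,v'_{N+1-i}].
\end{equation}
It is non-degenerate, and it is antisymmetric because $N$ is odd. Since $[\sigma^av,v']=-[v,\sigma^av']$, we have $\Omega(H\psi,\psi')=\Omega(\psi,H\psi')$. Hence different eigenspaces of $H$ are $\Omega$-orthogonal, and each is symplectic and of even dimension. We call a level of multiplicity exactly two a \emph{doublet}.

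Let $P$ be the projector on a doublet, and let $\rho^b$ be the Pauli matrices in an orthonormal basis of it. Write
\begin{equation}\label{gdef}
P\sigma_1^aP=c_aP+\sum_b\mu_{ab}\rho^b,\qquad g=\mu\mu^T .
\end{equation}
The matrix $\mu$ is real, and $g$ does not depend on the basis. An additional weak field $\ff$ on site $1$ shifts the two energies, to first order, by $\mathbf c\cdot\ff\pm(\ff\cdot g\ff)^{1/2}$.

Suppose that $\bh=(0,0,h)$. Then $H$ is real and commutes with $\tau^z$, where $\tau^a=\prod_i\sigma_i^a$. The form $\Omega$ pairs the sectors $\tau^z=\pm1$ with each other, so the doublet has a real basis $|\pm\rangle$ with one vector in each sector. Therefore $g=\diag(m_x^2,m_y^2,m_z^2)$, with
\begin{equation}\label{mdef}
m_{x,y}=|\langle+|\sigma_1^{x,y}|-\rangle|,\qquad
m_z=\tfrac12\bigl|\langle+|\sigma_1^z|+\rangle-\langle-|\sigma_1^z|-\rangle\bigr| .
\end{equation}
At $h=0$ all three $\tau^a$ commute with $H$, and $\mathbf c=0$. In that case $m_a$ is the value of $|\langle\sigma_1^a\rangle|$ that remains when a field along $a$ on site $1$ is switched off. It is the spontaneous magnetization of the finite chain.

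\subsection{Kink States}

The subspace constructed here is that of Zhang, Kl\"umper and Popkov \cite{ZKP}, specialized to opposite fields, and the local relation behind it goes back to Baxter \cite{B2}. We give a direct derivation in the form that we need.

Put $v(s)=(1,s)^T$, $e=(0,1)^T$ and $\bn(s)=(1-s^2,\,i(1+s^2),\,-2s)$. As $s$ runs over $\mathbb P^1$, $\bn(s)$ runs over all null directions. One checks that
\begin{equation}\label{one}
\sigma^av(s)=-\tfrac12n_a'(s)\,v(s)+n_a(s)\,e .
\end{equation}
Let $F(s,t)=\sum_aJ_an_a(s)n_a(t)$, and denote its partial derivatives by subscripts. If $F(s,t)=0$, then (\ref{one}) gives
\begin{equation}\label{two}
\sum_aJ_a\,\sigma^av(s)\otimes\sigma^av(t)
=\tfrac14F_{st}\,v(s)\otimes v(t)-\tfrac12F_t\,e\otimes v(t)-\tfrac12F_s\,v(s)\otimes e .
\end{equation}
The symmetric polynomial $F$ is quadratic in $t$. At its two roots $F_t$ takes the opposite values $\pm2\bigl(\sum_aJ_a^2n_a(s)^2\bigr)^{1/2}$. We introduce the real symmetric matrix
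\begin{equation}\label{Bdef}
B=\diag(J_x^2,J_y^2,J_z^2)-\bh\bh^T .
\end{equation}

Assume for now that the $J_a^2$ are distinct and non-zero. Let $S\subset\mathbb P^1$ consist of the points joined, by at most $N+2$ steps of the relation $F=0$, to $\infty$ or to a zero of $\sum_aJ_a^2n_a^2$. This set is finite and independent of $\bh$. For $\bh$ outside a proper algebraic set, $B$ therefore has simple spectrum and no solution of $\bn(s)\cdot B\bn(s)=0$ lies in $S$. We call such $(J,\bh)$ \emph{generic}.

Fix a solution $s_0$ and put $\nu=\bn(s_0)$. Then $(\bh\cdot\nu)^2=\sum_aJ_a^2\nu_a^2$, so we may label the roots $s_{\pm1}$ of $F(s_0,\cdot)$ in such a way that
\begin{equation}\label{bc}
F_t(s_0,s_{\mp1})=\pm2\,\bh\cdot\nu .
\end{equation}
Continue the sequence by letting $s_{\ell-1}$ and $s_{\ell+1}$ be the two roots of $F(s_\ell,\cdot)$. By genericity they are finite and distinct for all the $\ell$ used below.

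A \emph{path} is a sequence of integers $\ell=(\ell_1,\dots,\ell_N)$ with
\[
|\ell_{i+1}-\ell_i|=1,\qquad \ell_1\ \text{even},\qquad \ell_1\ge0\ge\ell_N .
\]
Let $W$ be the span of the states $|\ell\rangle=v(s_{\ell_1})\otimes\cdots\otimes v(s_{\ell_N})$ over all paths.

\emph{Invariance.} By (\ref{one}) and (\ref{two}), $H|\ell\rangle$ is a multiple of $|\ell\rangle$ plus $N$ terms, in the $i$-th of which the $i$-th factor is replaced by $e$. If another path differs from $\ell$ only at site $i$, this term lies in $W$, because the two paths carry independent vectors at that site. Otherwise one of the following cases occurs.
\begin{itemize}
\item $1<i<N$ and $\ell_{i-1}\ne\ell_{i+1}$. The coefficient is $-\frac12$ times the sum of $F_t(s_{\ell_i},\cdot)$ over its two roots, which is zero.
\item $i=1$ and $(\ell_1,\ell_2)=(0,-1)$. The coefficient is $\bh\cdot\nu-\frac12F_t(s_0,s_{-1})=0$.
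\item $i=N$ and $(\ell_{N-1},\ell_N)=(1,0)$. The coefficient is $-\bh\cdot\nu-\frac12F_t(s_0,s_1)=0$.
\end{itemize}
Thus $HW\subset W$. The same argument at site $1$ shows that $\ff\cdot\bs_1$ preserves $W$ for every complex $\ff$ with $\ff\cdot\nu=0$.

\emph{Isotropy.} For two paths $\ell,\ell'$ the difference $\ell_i-\ell'_{N+1-i}$ is even. It is non-negative at $i=1$, non-positive at $i=N$, and changes by $0$ or $\pm2$ at each step. So it vanishes somewhere, and the corresponding factor of (\ref{form}) is zero. Hence $\Omega$ vanishes on $W$.

\emph{Dimension.} Consider all $2^N$ walks $(\ell_1,\dots,\ell_N,-1)$ with unit steps. Given $\ell_{i+1}$, the two choices of $\ell_i$ give a basis of $\mathbb C^2$, so the associated product states form a basis of the whole space. Exactly half of these walks have $\ell_1\ge0$, and those are paths. Together with isotropy this gives $\dim W=2^{N-1}$.

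Since $H$ is diagonalizable, $W$ is the direct sum of its intersections with the eigenspaces. Each intersection is isotropic, so it has at most half the dimension of the eigenspace. The total dimension forces equality in each. We have proved the following.

\begin{lemma}\label{lem}
Let $(J,\bh)$ be generic, and let $\nu\ne0$ satisfy $\nu\cdot\nu=\nu\cdot B\nu=0$. There is a subspace $W$, invariant under $H$ and under all $\ff\cdot\bs_1$ with $\ff\cdot\nu=0$, which meets every doublet in exactly one line.
\end{lemma}

\section{Finite Size Formulae}\label{fs}

\subsection{Relation between the Three Magnetizations}

Take a doublet at generic $(J,\bh)$, and let $\psi$ span its intersection with $W$. The projector $P$ is a polynomial in $H$ and so preserves $W$. Hence $\psi$ is an eigenvector of $P(\ff\cdot\bs_1)P$ whenever $\ff\cdot\nu=0$. In terms of the non-zero null vector $\bn_\psi=([\psi,\rho^b\psi])_b$, this says that $\ff\cdot\mu\bn_\psi=0$ for all such $\ff$. Therefore
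\[
\mu\,\bn_\psi=C\nu\qquad\text{for some }C\in\mathbb C .
\]

Let $\adj$ denote the adjugate matrix. If $C\ne0$, then $\adj(\mu)\nu=C^{-1}\det\mu\;\bn_\psi$ is null. If $C=0$, the real matrix $\mu$ annihilates the independent vectors $\bn_\psi$ and $\overline{\bn_\psi}$, so $\adj\mu=0$. Since $\adj g=(\adj\mu)^T\adj\mu$, in both cases
\begin{equation}\label{null}
\nu\cdot(\adj g)\,\nu=0 .
\end{equation}

In an orthonormal eigenbasis of $B$, with eigenvalues $B_1,B_2,B_3$, the admissible vectors are
\[
\nu=\bigl(\pm\sqrt{B_2-B_3},\ \pm\sqrt{B_3-B_1},\ \pm\sqrt{B_1-B_2}\bigr).
\]
Equation (\ref{null}) for all choices of sign shows that $\adj g$ is diagonal in this basis, and that its diagonal is a combination of $(1,1,1)$ and $(B_1,B_2,B_3)$.

It remains to remove genericity. Generic parameters are dense. A doublet remains a doublet under small changes of $(J,\bh)$, because all multiplicities are even, and its matrix $g$ varies continuously. Linear dependence is a closed condition. We arrive at the first finite size formula.

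\begin{theorem}\label{t1}
For every odd $N$, all real $J_a$ and $\bh$, and every doublet of \textup{(\ref{ham})},
\begin{equation}\label{dep}
\adj g,\quad \diag(J_x^2,J_y^2,J_z^2)-\bh\bh^T,\quad I\qquad\text{are linearly dependent.}
\end{equation}
In particular, for $\bh=(0,0,h)$,
\begin{equation}\label{fsf}
(J_y^2-J_z^2+h^2)\,m_y^2m_z^2+(J_z^2-h^2-J_x^2)\,m_z^2m_x^2+(J_x^2-J_y^2)\,m_x^2m_y^2=0 .
\end{equation}
\end{theorem}

\subsection{Bethe Equations}

From now on the ends are free and the $J_a^2$ are distinct. By relabelling the axes and rotating the even sites we may assume $J_z>J_x>|J_y|$.

Let $\theta(u)$ be the odd Jacobi theta function with zeros $T\mathbb Z+i\pi\mathbb Z$, normalized by $\theta(u+T)=-\theta(u)$ and $\theta'(0)=1$. Let $\wp$ be the Weierstrass function of this lattice, and put $\zeta=\theta'/\theta$, so that $\zeta'=-\wp+\text{const}$. Set
\begin{gather*}
\omega_y=T/2,\qquad \omega_z=i\pi/2,\qquad \omega_x=-\omega_y-\omega_z,\\
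e_a=\wp(\omega_a),\qquad \theta_a(u)=e^{-\zeta(\omega_a)u}\,\theta(u+\omega_a)/\theta(\omega_a).
\end{gather*}
After a rescaling of $H$ there are unique $0<\lambda<T$ with
\begin{equation}
J_a=\theta_a(\lambda)/\theta(\lambda),\qquad J_a^2=\wp(\lambda)-e_a .
\end{equation}
The sign of $J_y$ is that of $T-2\lambda$. The nomes of \cite{FW} are $-q=e^{-\lambda}$ and $p=e^{-2T}$.

We shall use the functions
\begin{align}
\varepsilon(u)&=\zeta(\tfrac\lambda2+u)+\zeta(\tfrac\lambda2-u)-\zeta(\lambda),\\
\phi_a(u)&=J_a\varepsilon(u)+J_bJ_c=-\frac{\theta_a(u+\frac\lambda2)\,\theta_a(u-\frac\lambda2)}{\theta(u+\frac\lambda2)\,\theta(u-\frac\lambda2)} .\label{phi}
\end{align}
The two expressions in (\ref{phi}) agree because they are elliptic, have the same poles and residues, and vanish at $u=\omega_a+\lambda/2$.

We now quote the Bethe ansatz for the open chain. Three parameters $\alpha_x,\alpha_y,\alpha_z$ determine a complex field $\ff$ on site $1$, which is analytic in them and satisfies
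\begin{equation}\label{field}
f_a^2=\frac{(\wp(\alpha_x)-e_a)(\wp(\alpha_y)-e_a)(\wp(\alpha_z)-e_a)}{(e_a-e_b)(e_a-e_c)} .
\end{equation}
Three parameters $\beta_a$ determine a field on site $N$ in the same way. Assume $\sum_a(\alpha_a+\beta_a)=0$, and put
\begin{align*}
Q(u)&=\prod_{j=1}^M\theta(u-u_j)\,\theta(u+u_j),\\
A(u)&=\frac{\theta(2u+\lambda)}{\theta(2u)}\,\theta(u+\tfrac\lambda2)^{2N}\prod_a\frac{\theta(u-\frac\lambda2+\alpha_a)\,\theta(u-\frac\lambda2+\beta_a)}{\theta(\alpha_a)\,\theta(\beta_a)} .
\end{align*}
Proposition 3.2 of Niccoli and Terras \cite{NT}, for $N=2M+1$, states that an entire function $\Lambda$ satisfying
\begin{equation}\label{TQ}
\Lambda(u)Q(u)=A(u)Q(u-\lambda)+A(-u)Q(u+\lambda)
\end{equation}
is an eigenvalue of Sklyanin's transfer matrix, up to its constant normalization. It is proved there for generic $\lambda$, for $K$-matrices that are not both scalar, and for generic inhomogeneities $\xi_i$. The latter replace $\theta(u+\frac\lambda2)^{2N}$ by $\prod_{i,\pm}\theta(u+\frac\lambda2\pm\xi_i)$.

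For distinct roots, $\Lambda$ is entire if the Bethe equations
\begin{equation}\label{BE}
\aux(u_j)=-1,\qquad \aux(u)=\frac{A(u)Q(u-\lambda)}{A(-u)Q(u+\lambda)}
\end{equation}
hold. At $\xi_i=0$, the logarithmic derivative of the transfer matrix at $u=\lambda/2$ is the Hamiltonian plus $(N-1)\zeta(\lambda)+2\zeta(2\lambda)$. The energy is therefore
\begin{equation}\label{energy}
E=\sum_a\bigl(\zeta(\alpha_a)+\zeta(\beta_a)\bigr)-2\sum_{j=1}^M\varepsilon(u_j).
\end{equation}

Free ends correspond to $\alpha_a=\beta_a=\omega_a$. The first sum in (\ref{energy}) then vanishes, and the duplication formula gives
\begin{equation}\label{afree}
\aux(u)=\left(\frac{\theta(u+\frac\lambda2)}{\theta(u-\frac\lambda2)}\right)^{2N+2}\frac{\theta(2u-\lambda)}{\theta(2u+\lambda)}\,\frac{Q(u-\lambda)}{Q(u+\lambda)} .
\end{equation}
We call a solution for free ends \emph{regular} if the $4M$ points $\pm u_j\pm\lambda/2$ are distinct modulo the lattice and the Gaudin matrix $G_{jl}=\partial\log\aux(u_j)/\partial u_l$ is invertible. Here $u_j$ is differentiated also as the argument of $\aux$.

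By the implicit function theorem, a regular solution deforms analytically when $\xi_i$, $\lambda$, $\alpha_a$ and $\beta_a$ are moved to nearby generic values obeying the constraint. A limit of joint eigenvalues is a joint eigenvalue. So the quoted result and (\ref{energy}) apply to a regular solution and to all its small deformations in $\alpha_a$, with no genericity assumption.

\subsection{Product Formula}

Take a regular solution whose energy is a doublet. We keep $\beta_a=\omega_a$ and set $\alpha_a=\omega_a+\delta_a$ with $\sum_a\delta_a=0$. By (\ref{field}), site $N$ stays free and
\[
f_a^2=(e_a-e_b)(e_a-e_c)\,\delta_a^2+O(\delta^4).
\]
By (\ref{phi}), the linearizations of (\ref{BE}) and (\ref{energy}) are
\begin{equation}\label{lin}
\sum_lG_{jl}\,\delta u_l+\sum_a\delta_a\frac{\phi_a'(u_j)}{\phi_a(u_j)}=0,\qquad
\delta E=\sum_aJ_a^2\delta_a-2\sum_j\varepsilon'(u_j)\,\delta u_j .
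\end{equation}
Hence $\delta E=\sum_aE_a\delta_a$, where
\begin{equation}\label{Ea}
E_a=J_a^2+2\sum_{j,l}\varepsilon'(u_j)(G^{-1})_{jl}\frac{\phi_a'(u_l)}{\phi_a(u_l)} .
\end{equation}
Using $J_a\phi_b-J_b\phi_a=J_c(J_a^2-J_b^2)$, we define
\begin{equation}\label{kappa}
\kappa_c=\frac{E_a-E_b}{J_a^2-J_b^2}
=1+2J_c\sum_{j,l}\frac{\varepsilon'(u_j)\,(G^{-1})_{jl}\,\varepsilon'(u_l)}{\phi_a(u_l)\,\phi_b(u_l)} .
\end{equation}

On the other hand, first-order perturbation theory gives $(\delta E)^2=\sum_am_a^2f_a^2$ to leading order. This is valid for complex $\ff$, because the unperturbed operator is Hermitian. On the plane $\sum_a\delta_a=0$ the three squares $\delta_a^2$ are linearly independent, and
\[
\Bigl(\sum_aE_a\delta_a\Bigr)^2=\sum_a(E_a-E_b)(E_a-E_c)\,\delta_a^2 .
\]
Comparing coefficients, we obtain
\begin{equation}\label{mk}
m_a^2=\kappa_b\kappa_c .
\end{equation}

The ratios of the $\kappa_a$ can be found without inverting $G$, because (\ref{lin}) has an explicit solution with $\delta E=0$. We construct it from the function that occurs in the second solution of a $TQ$ equation (compare \cite{PS}):
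\begin{equation}\label{w}
w(u)=\frac{\theta(u)^{2N+2}}{\theta(2u)\,Q(u+\frac\lambda2)\,Q(u-\frac\lambda2)}
=\frac{\text{const}}{\wp'(u)\prod_{j,\pm}\bigl(\wp(u)-\wp(u_j\pm\frac\lambda2)\bigr)} .
\end{equation}
It is odd and elliptic, has a zero of order $2N+1$ at the origin, and has simple poles at $\omega_a$ and $\pm u_j\pm\lambda/2$. Since $\phi_a(u)^2=\prod_\pm(\wp(u\pm\frac\lambda2)-e_a)$, its residue at $\omega_a$ is
\begin{equation}\label{res}
r_a=\frac{\text{const}}{(e_a-e_b)(e_a-e_c)\,\Pi_a^2},\qquad \Pi_a=\prod_{j=1}^M\phi_a(u_j),
\end{equation}
with a non-zero constant independent of $a$.

By (\ref{afree}), $w(u+\frac\lambda2)=\aux(u)\,w(u-\frac\lambda2)$. The Bethe equations thus say that the residue $\eta_j$ of $w$ at $u_j-\lambda/2$ is opposite to the residue at $u_j+\lambda/2$. It follows that $\sum_ar_a=0$, and that
\begin{equation}\label{pf}
w(u)=\sum_ar_a\frac{\theta_a'(u)}{\theta_a(u)}+\gamma(u-\tfrac\lambda2)-\gamma(u+\tfrac\lambda2),
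\end{equation}
where $\gamma(u)=\sum_j\eta_j\bigl(\zeta(u+u_j)-\zeta(u-u_j)\bigr)$. Indeed, the difference of the two sides is odd, elliptic and entire.

Now take $\delta_a=r_a$ and $\delta u_j=\eta_j$, so that $\gamma=\delta\log Q$. By (\ref{pf}), the variation of $\log\aux(u)$ at fixed $u$ is
\[
w(u-\tfrac\lambda2)+w(u+\tfrac\lambda2)=w(u-\tfrac\lambda2)\bigl(1+\aux(u)\bigr).
\]
At $u=u_j$ this equals $-\eta_j(\log\aux)'(u_j)$, which cancels the variation of the argument. So the first equation of (\ref{lin}) holds. Differentiating (\ref{pf}) at the origin gives
\[
\delta E=\sum_aJ_a^2r_a-2\sum_j\varepsilon'(u_j)\,\eta_j=w'(0)=0 .
\]

We have shown that $\sum_ar_a=\sum_aE_ar_a=0$. Hence $E_b-E_c$ is proportional to $r_a$, with a factor independent of $a$. By (\ref{kappa}) and (\ref{res}), $\kappa_a\Pi_a^2$ is then independent of $a$. Together with (\ref{mk}) this gives the second finite size formula.

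\begin{theorem}\label{t2}
Let $u_1,\dots,u_M$ be a regular solution of the Bethe equations for free ends, and suppose that the level $E=-2\sum_j\varepsilon(u_j)$ is a doublet. Then
\begin{equation}\label{prod}
m_a=\Bigl|\,\mathcal N\prod_{j=1}^M\bigl(J_a\,\varepsilon(u_j)+J_bJ_c\bigr)\Bigr|,
\end{equation}
where $\mathcal N=\kappa_c\Pi_c/(\Pi_a\Pi_b)$ is the same for the three choices of $c$, and $\kappa_c$ is given by \textup{(\ref{kappa})}.
\end{theorem}

In this setting, (\ref{fsf}) at $h=0$ is the residue identity $\sum_ar_a=0$.

\section{Spontaneous Magnetizations in the XYZ Model}\label{sp}

\subsection{The Ground Doublet}

Rotate the even sites by $\pi$ about $z$. The non-zero off-diagonal elements of $H$ in the $\sigma^z$ basis become $-(J_x\pm J_y)<0$, and they connect each sector $\tau^z=\pm1$. By the Perron--Frobenius theorem, the ground level is a doublet for all $0<\lambda<T$. It is therefore isolated and analytic in $\lambda$.

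We look for roots $u_j=ix_j$. For $0<s<T$ let $\chi_s(x)=2\arg\theta(s+ix)$, continuous with $\chi_s(0)=0$. The two product expansions of $\theta$ give
\begin{equation}\label{chi}
\chi_s'(x)=2\sum_{n\in\mathbb Z}\frac{\sinh n(T-2s)}{\sinh nT}\,e^{2inx}
=\frac{2\pi}{T}\sum_{n\in\mathbb Z}\frac{\sin\frac{2\pi s}T}{\cosh\frac{2\pi(x-n\pi)}T-\cos\frac{2\pi s}T},
\end{equation}
where the Fourier coefficient at $n=0$ is understood as a limit. Thus $\chi_s'$ has the sign of $T-2s$. We have $\aux(ix)=-e^{iZ(x)}$ with
\[
Z(x)=(2N+2)\chi_{\lambda/2}(x)-\chi_\lambda(2x)-\sum_{l=1}^M\bigl(\chi_\lambda(x-x_l)+\chi_\lambda(x+x_l)\bigr).
\]
For any real $x_l$, $Z(0)=0$ and $Z(\pi/2)=2\pi(M+1)$. We consider the equations
\begin{equation}\label{gs}
Z(x_j)=2\pi j\quad(1\le j\le M),\qquad 0<x_1<\dots<x_M<\pi/2 .
\end{equation}
Their solutions satisfy the distinctness condition for regularity, and
\begin{equation}\label{G}
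G_{jl}=Z'(x_j)\,\delta_{jl}+\chi_\lambda'(x_j-x_l)-\chi_\lambda'(x_j+x_l).
\end{equation}

\emph{The point $\lambda=T/2$.} Here $J_y=0$ and $\chi_\lambda=0$, so $\chi_{\lambda/2}(x_j)=\pi j/(N+1)$. Comparing poles and the value at $x=0$ gives
\[
\varepsilon(ix)^2=J_x^2+J_z^2+2J_xJ_z\cos2\chi_{\lambda/2}(x),
\]
and $\varepsilon(ix)>0$ by (\ref{phi}). The energy is
\[
-2\sum_{j=1}^M\Bigl(J_x^2+J_z^2+2J_xJ_z\cos\frac{2\pi j}{N+1}\Bigr)^{1/2}.
\]
This is the ground energy of the free fermion chain \cite{LSM}, which splits into two Majorana chains with alternating hoppings $J_x,J_z$. Since the ground level stays isolated, \emph{every continuous family of regular solutions of \textup{(\ref{gs})} on an interval containing $\lambda=T/2$ describes the ground doublet}.

\emph{The range $\lambda\ge T/2$.} We use the convexity argument of Yang and Yang \cite{YY}. At any $x\in\mathbb R^M$, and for real $t_j$,
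\begin{align*}
\sum_{j,l}G_{jl}t_jt_l={}&\sum_j\bigl((2N+2)\chi_{\lambda/2}'(x_j)-4\chi_\lambda'(2x_j)\bigr)t_j^2\\
&-\sum_{j<l}\bigl(\chi_\lambda'(x_j-x_l)(t_j-t_l)^2+\chi_\lambda'(x_j+x_l)(t_j+t_l)^2\bigr).
\end{align*}
Here $\chi_\lambda'\le0$, so
\begin{equation}\label{convex}
G\ge(2N+2)\min\chi_{\lambda/2}'>0 .
\end{equation}
The map $x\mapsto(Z(x_j))_j$ is thus the gradient of a uniformly convex function, and $Z(x_j)=2\pi j$ has a unique solution. The roots are ordered as in (\ref{gs}) because $Z$ is increasing. The solution is regular and analytic in $\lambda$, so it describes the ground doublet.

\emph{The range $\lambda<T/2$.} For free ends the transfer matrix commutes with $H$ and with all $\tau^a$. It acts on the ground doublet as a scalar $\Lambda(u)$, which is analytic in $\lambda\in(0,T)$. Write $Q(u)=\theta(u)^{2M}\mathcal P(\wp(u))$ with $\deg\mathcal P\le M$. Then (\ref{TQ}) is a homogeneous linear system for $\mathcal P$, analytic in $\lambda$. It has a real non-zero solution for $\lambda>T/2$.

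This solution is unique up to a factor when $\lambda/T$ is irrational. Indeed, let $\tilde Q$ be another solution and put $D(u)=(\tilde Q/Q)(u+\frac\lambda2)-(\tilde Q/Q)(u-\frac\lambda2)$. By (\ref{TQ}), the elliptic function $D/w$ has the additional period $\lambda$, so it is constant. It vanishes at $\omega_z$. Hence $D=0$, and $\tilde Q/Q$ is constant.

The system therefore has rank at most $M$ everywhere and rank $M$ generically. Its kernel line continues to a real analytic family $\mathcal P$ on the whole interval $(0,T)$.

The roots of this family satisfy (\ref{gs}) on an open set of $\lambda$. For $M$ simple zeros of the real polynomial $\mathcal P$ in $(-\infty,e_z)$ persist, and (\ref{TQ}) keeps $Z(x_j)$ in $2\pi\mathbb Z$. This set is also closed, since at a limit point $Z$ takes different values at $0,x_1,\dots,x_M,\pi/2$, so these points cannot collide. Hence (\ref{gs}) holds on all of $(0,T)$. The roots, their energy and $\det G$ are analytic in $\lambda$. So the energy is the ground energy throughout, and $\det G$ has only isolated zeros.

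\begin{theorem}\label{t3}
For every odd $N$ and all $0<\lambda<T$, the ground doublet is described by a solution $u_j=ix_j$ of \textup{(\ref{gs})}, and
\[
m_a=|\mathcal N|\prod_{j=1}^M\bigl|\wp(\tfrac\lambda2+ix_j)-e_a\bigr| .
\]
The factor $\mathcal N$ is that of Theorem~\ref{t2}. The only exception is a possible discrete set of $\lambda<T/2$ on which $\det G=0$; there $|\mathcal N|$ is given by continuity.
\end{theorem}

\subsection{Infinite Chain Limit}

Fix $\lambda$ and $T$. Below, $c$ denotes positive constants, and $\simeq$ means equality up to $O(e^{-cN})$. All estimates are uniform on the segment between $\lambda$ and $T/2$. Put
\[
K_n=\frac{\sinh n(T-2\lambda)}{\sinh nT},\qquad 1+K_n=\frac{2\sinh n(T-\lambda)\cosh n\lambda}{\sinh nT}\ge c .
\]
Define an odd function $Z_0$ by
\[
Z_0'(x)=2\sum_n\Bigl(\frac{N+1}{\cosh n\lambda}+b_n\Bigr)e^{2inx},\qquad
b_{2n}=\frac{2(K_{2n}-K_n)}{1+K_{2n}},\quad b_{2n+1}=0 .
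\]
The $b_n$ decay exponentially, and $\sum_ne^{2inx}/\cosh n\lambda$ is positive on the real axis. For large $N$ we therefore have $\operatorname{Re}Z_0'\ge cN$ in a fixed strip around that axis.

Modulo $\pi$, the solutions of $e^{iZ_0}=1$ in the strip are $0$, $\pi/2$ and $\pm\bar x_j$, where $Z_0(\bar x_j)=2\pi j$. Let $\Phi$ be $\pi$-periodic, analytic and bounded in the strip. As in \cite{KBP,DV}, we integrate $\Phi Z_0'/(e^{iZ_0}-1)$ along the two edges of the strip, where $|e^{iZ_0}|^{\pm1}\le e^{-cN}$. This gives
\begin{equation}\label{sum}
\sum_j\bigl(\Phi(\bar x_j)+\Phi(-\bar x_j)\bigr)\simeq\frac1{2\pi}\int_0^\pi\Phi Z_0'\,dx-\Phi(0)-\Phi(\tfrac\pi2).
\end{equation}

Apply (\ref{sum}) to $\Phi=\chi_\lambda'(x-\cdot)$ and compare Fourier coefficients. The function $Z$ built from the $\bar x_j$ satisfies $Z'\simeq Z_0'$, and hence $Z\simeq Z_0$. So the $\bar x_j$ solve (\ref{gs}) up to $O(e^{-cN})$.

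Moreover $G\ge cN$ at this point. For $\lambda\ge T/2$ this is (\ref{convex}). For $\lambda\le T/2$ it follows from (\ref{G}), whose last two terms form the positive semidefinite matrix $8\sum_{n\ge1}K_n\sin2nx_j\sin2nx_l$.

The second derivatives of the equations are bounded by a power of $N$. Newton's iteration therefore converges to a regular solution with $x_j\simeq\bar x_j$, continuous in $\lambda$. By the previous subsection it describes the ground doublet. Formula (\ref{sum}) holds for the $x_j$ as well.

\emph{The ratios.} Let $k(t)$ be the elliptic modulus of nome $t$, and let $\vartheta_3(t),\vartheta_4(t)$ be the theta constants. We use the classical formulae \cite{WW}
\begin{equation}\label{class}
\log\frac{k(t)}{4\sqrt t}=4\sum_{n\ge1}\frac{(-t)^n}{n(1+t^n)},\qquad
\vartheta_4(t)^4=1+8\sum_{n\ge1}\frac{n(-t)^n}{1+t^n},
\end{equation}
together with $J_z^2-J_y^2=\vartheta_3(p^{1/2})^4$ and $J_z^2-J_x^2=\vartheta_4(p^{1/2})^4$.

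The product expansion of $\theta_x/\theta_z$ gives, for $L(x)=\log\bigl(\phi_x(ix)/\phi_z(ix)\bigr)=\sum_nL_ne^{2inx}$,
\[
L_0=\frac T2-\lambda+\log k(p^{1/2}),\qquad
L_n=\frac{(-1)^n}{n}\,\frac{\sinh n(\frac T2-\lambda)}{\cosh\frac{nT}2}\quad(n\neq0).
\]
For $n\ge1$ we have
\begin{equation}\label{Ln}
\frac{L_n}{\cosh n\lambda}=\frac{2(-1)^n}{n}\left(\frac{q^{2n}}{1+q^{2n}}-\frac{p^{n/2}}{1+p^{n/2}}\right),
\end{equation}
so $\sum_{n\in\mathbb Z}L_n/\cosh n\lambda=\log k(q^2)$ by (\ref{class}). Formula (\ref{sum}) now yields
\[
\log\frac{\Pi_x}{\Pi_z}\simeq\frac{N+1}2\log k(q^2)-L_0+\sum_{n\ge1}L_{2n}(b_{2n}-2).
\]
Since $b_{2n}-2=-2(1+K_n)/(1+K_{2n})$, this becomes
\begin{equation}\label{ratio}
\frac{\Pi_x}{\Pi_z}=\mathcal C\,k(q^2)^{(N+1)/2}\bigl(1+O(e^{-cN})\bigr),
\end{equation}
where
\begin{equation}\label{C}
\mathcal C=\frac{e^{\lambda-T/2}}{k(p^{1/2})}\exp\left(-\sum_{n\ge1}\frac{\sinh n(T-2\lambda)\,\cosh n\lambda}{n\cosh n(T-\lambda)\,\cosh2n\lambda}\right).
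\end{equation}
In particular $\Pi_x/\Pi_z\simeq0$. The relation $\sum_ar_a=0$ then gives
\begin{equation}\label{yx}
\frac{\Pi_y}{\Pi_x}\simeq\left(\frac{J_z^2-J_x^2}{J_z^2-J_y^2}\right)^{1/2}=\frac{\vartheta_4(p^{1/2})^2}{\vartheta_3(p^{1/2})^2}.
\end{equation}

\emph{The normalization.} Denote derivatives in $x$ by a dot, and regard $\varepsilon(ix)=\chi_{\lambda/2}'(x)-\zeta(\lambda)$ as a function of $x$. By (\ref{Ea}),
\[
E_z-E_x=J_z^2-J_x^2+2\sum_{j,l}\dot\varepsilon(x_j)(G^{-1})_{jl}\dot L(x_l).
\]
Let $Y(x)=\sum_n2inL_ne^{2inx}/(1+K_n)$. It is odd and solves
\[
Y(x)+\frac1{2\pi}\int_0^\pi\chi_\lambda'(x-x')\,Y(x')\,dx'=\dot L(x).
\]
By (\ref{G}) and (\ref{sum}), the vector $t_l=Y(x_l)/Z_0'(x_l)$ satisfies $(Gt)_j\simeq\dot L(x_j)$. Using $G\ge cN$ and (\ref{sum}) once more, we get
\[
\sum_{j,l}\dot\varepsilon(x_j)(G^{-1})_{jl}\dot L(x_l)\simeq\frac1{4\pi}\int_0^\pi\dot\varepsilon\,Y\,dx=2\sum_{n\ge1}\frac{n^2L_n}{\cosh n\lambda}.
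\]
By (\ref{Ln}) and (\ref{class}), twice the last expression is $\vartheta_4(q^2)^4-\vartheta_4(p^{1/2})^4$. Therefore
\[
E_z-E_x\simeq\vartheta_4(q^2)^4,\qquad \kappa_y\simeq\vartheta_4(q^2)^4/\vartheta_4(p^{1/2})^4 .
\]

Theorem~\ref{t2} gives $m_z=|\kappa_y|\,\Pi_y/\Pi_x$. With (\ref{yx}) and $\vartheta_3(p^{1/2})\vartheta_4(p^{1/2})=\vartheta_4(p)^2$, we obtain $m_z\simeq\vartheta_4(q^2)^4/\vartheta_4(p)^4$. This is (\ref{minf}), because $\vartheta_4(t)=(t;t)_\infty/(-t;t)_\infty$. We conclude the following.

\begin{theorem}\label{t4}
Let $J_z>J_x>|J_y|$. There is $c>0$ such that, in the ground doublet of the chain with free ends, as $N\to\infty$ through odd values,
\begin{align}
m_z&=m_\infty+O(e^{-cN}),\label{mz}\\
m_x&=\mathcal C\,m_\infty\,k(q^2)^{(N+1)/2}\bigl(1+O(e^{-cN})\bigr),\qquad
\frac{m_y^2}{m_x^2}=\frac{J_z^2-J_x^2}{J_z^2-J_y^2}+O(e^{-cN}),\label{mxy}
\end{align}
with $m_\infty$ given by \textup{(\ref{minf})} and $\mathcal C$ by \textup{(\ref{C})}.
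\end{theorem}

Since $p<q^2<1$, we have $0<m_\infty<1$. So the value $2m_\infty/(1+m_\infty^2)$ of \cite{FW} is strictly larger than the limit (\ref{mz}) everywhere in the ordered phase. The second boundary changes $m_z$ only by an exponentially small amount.

The case $J_y=0$ provides an independent check. With $r=J_x/J_z$, the two Majorana zero modes give directly
\[
m_z^2=\frac{1-r^2}{1-r^{N+1}},\qquad m_x=r^Mm_z,\qquad m_y=m_xm_z .
\]
These satisfy (\ref{fsf}), and their ratio $m_x/m_z$ agrees with (\ref{prod}). They also agree with Theorem~\ref{t4}, since here $k(q^2)=r$, $\mathcal C=1/r$ and $m_\infty=(1-r^2)^{1/2}$.

\section{Conclusion}

We have obtained two finite size formulae for the boundary spin of the XYZ chain of odd length. The first, (\ref{dep}), follows from the turning symmetry and the kink states alone. It holds in every doublet, for all couplings and for opposite fields of any direction. The second, (\ref{prod}), evaluates the three spontaneous magnetizations for free ends. Its proof uses the quoted result of \cite{NT}, and it applies to the ground doublet at every odd length.

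In the infinite chain limit, the second formula gives the new asymptotics (\ref{mxy}). It also recovers, from the finite chain, the value (\ref{minf}) found in \cite{JKKMW}.

Our results concern odd $N$, and the symmetry breaking field is removed before $N\to\infty$. For even $N$ the form (\ref{form}) is symmetric and forces no degeneracy, so a different argument is needed. We have not shown that every excited doublet has a regular Bethe solution; Theorem~\ref{t1} does not require this. Nor have we determined the leading term of the error in (\ref{mz}), for which (\ref{kappa}) is a natural starting point.

\begin{thebibliography}{99}
\bibitem{B} R. J. Baxter: \textit{Exactly Solved Models in Statistical Mechanics} (Academic Press, London, 1982).
\bibitem{Sk} E. K. Sklyanin: \textit{J. Phys.} A \textbf{21} (1988) 2375.
\bibitem{IK} T. Inami and H. Konno: \textit{J. Phys.} A \textbf{27} (1994) L913.
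\bibitem{JKKMW} M. Jimbo, R. Kedem, H. Konno, T. Miwa and R. Weston: \textit{Nucl. Phys.} B \textbf{448} (1995) 429, \texttt{hep-th/9502060}.
\bibitem{H} Y. Hara: \textit{Correlation functions of the XYZ model with a boundary}, \texttt{math-ph/9910046}.
\bibitem{FW} Y. Fujii and M. Wadati: \textit{Finite size formula in the XYZ spin chain}, \texttt{hep-th/9809058}.
\bibitem{FHSY} H. Fan, B.-Y. Hou, K.-J. Shi and Z.-X. Yang: \textit{Nucl. Phys.} B \textbf{478} (1996) 723.
\bibitem{YZ} W.-L. Yang and Y.-Z. Zhang: \textit{Nucl. Phys.} B \textbf{744} (2006) 312, \texttt{hep-th/0512154}.
\bibitem{NT} G. Niccoli and V. Terras: \textit{The open XYZ spin 1/2 chain: Separation of Variables and scalar products for boundary fields related by a constraint}, \texttt{arXiv:2402.04112}.
\bibitem{ZKP} X. Zhang, A. Kl\"umper and V. Popkov: \textit{Invariant subspaces and explicit Bethe vectors in the integrable open spin 1/2 XYZ chain}, \texttt{arXiv:2204.05732}.
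\bibitem{NT2} G. Niccoli and V. Terras: \textit{On correlation functions of the open XYZ spin 1/2 chain with boundary fields related by a constraint}, \texttt{arXiv:2507.20299}.
\bibitem{XCYW} Z. Xin, J. Cao, W.-L. Yang and Y. Wang: \textit{Surface energy and elementary excitations of the XYZ spin chain with integrable open boundary fields}, \texttt{arXiv:2404.19240}.
\bibitem{F} P. Fendley: \textit{Strong zero modes and eigenstate phase transitions in the XYZ/interacting Majorana chain}, \texttt{arXiv:1512.03441}.
\bibitem{GDT} S. Grijalva, J. De Nardis and V. Terras: \textit{Open XXZ chain and boundary modes at zero temperature}, \texttt{arXiv:1901.10932}.
\bibitem{BBR} T. Bargheer, T. Batmunkh and P. Ryan: \textit{Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries}, \texttt{arXiv:2610.27062}.
\bibitem{B2} R. J. Baxter: \textit{Ann. Phys.} \textbf{76} (1973) 1, 25.
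\bibitem{PS} G. P. Pronko and Yu. G. Stroganov: \textit{J. Phys.} A \textbf{32} (1999) 2333.
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis: \textit{Ann. Phys.} \textbf{16} (1961) 407.
\bibitem{YY} C. N. Yang and C. P. Yang: \textit{J. Math. Phys.} \textbf{10} (1969) 1115.
\bibitem{KBP} A. Kl\"umper, M. T. Batchelor and P. A. Pearce: \textit{J. Phys.} A \textbf{24} (1991) 3111.
\bibitem{DV} C. Destri and H. J. de Vega: \textit{Phys. Rev. Lett.} \textbf{69} (1992) 2313.
\bibitem{WW} E. T. Whittaker and G. N. Watson: \textit{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927).
\end{thebibliography}
\end{document}
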